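\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oq}{\mathcal O_q}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lead}{lead}

\title[Quantum coinvariants by leading terms]{A short proof of the First
Fundamental Theorem of Coinvariant Theory for quantum $GL_t$ and $SL_t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Goodearl, Lenagan and Rigal that
describe the coinvariants of $\Oq(GL_t)$ and $\Oq(SL_t)$ in
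$\Oq(M_{m,t})\otimes\Oq(M_{t,n})$. It is valid over every field and for every
nonzero $q$. A divisibility argument shows that the leading monomial of a
coinvariant comes from a pair of semistandard tableaux, and both theorems follow
by cancelling leading terms.
\end{abstract}

\maketitle

\section*{Introduction}

A polynomial function of two matrices $(Y,Z)\in M_{m,t}\times M_{t,n}$ which is
unchanged by the substitutions $(Y,Z)\mapsto(Yg^{-1},gZ)$, $g\in GL_t$, is a
polynomial in the entries of $YZ$. This is the First Fundamental Theorem of
Invariant Theory; see De Concini and Procesi \cite{DP} for arbitrary
characteristic. In the quantum setting, the action becomes a coaction of
$\Oq(GL_t)$, and matrix multiplication becomes an algebra morphism
\[
\theta:\Oq(M_{m,n})\longrightarrow\Oq(M_{m,t})\otimes\Oq(M_{t,n}).
\]
Goodearl, Lenagan and Rigal proved that the coinvariants are exactly the elements
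of $\im\theta$ \cite[Theorem 4.5]{GLR}, and they also determined the coinvariants
of $\Oq(SL_t)$ \cite[Theorem 6.6]{GLR}. We reprove these results in full
generality as Theorems \ref{thm:GL} and \ref{thm:SL}.

The only facts about quantum matrices that we quote are their skew polynomial
structure, the comultiplication rule for quantum minors, and the symmetry under
transposition. They are stated in Remark \ref{rem:facts}.

\subsection*{Earlier proofs}
The proof in \cite{GLR} quantizes that of \cite{DP}. It inverts $t\times t$
quantum minors, computes the coinvariants of the localised algebra, and then
clears denominators. This relies on the normality of certain minors, on bases of
products of minors obtained by straightening, and on the Second Fundamental
Theorem, all taken from \cite{GL1}. The case of $SL_t$ needs a further analysis
of semi-coinvariants and of the powers of two ideals. None of this is used below.
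In fact, the standard basis and the Second Fundamental Theorem come out of our
argument as a by-product (Corollary \ref{cor:SFT}).

Shorter proofs are known when $q$ is restricted. Goodearl and Lenagan \cite{GL2}
deduce the case of transcendental $q$ from the classical theorem. Hong and Yacobi
\cite{HY} use the multiplicity-free decomposition given by quantum
$(GL_m,GL_n)$-duality, and related theorems for generic $q$ appear in
\cite{Hai,LZZ}. Arguments by deformation or complete reducibility do not cover
roots of unity, or $q=1$ in positive characteristic.

\subsection*{The idea in the classical situation}
The main step can be seen when $q=1$ and $t=2$. Let $f\ne0$ be a polynomial in
$x_1,y_1,\dots,x_m,y_m$ which is unchanged by $y_i\mapsto y_i+sx_i$, where $s$ is
an indeterminate. Assume that $f$ is homogeneous in the $x_i$, in the $y_i$, and
in the pair $x_m,y_m$. A monomial $\prod_i x_i^{a_i}y_i^{b_i}$ of $f$ with $b_m$
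maximal has $a_m$ minimal, and so $x_m^{a_m}$ divides $f$. The quotient is again
a highest weight vector. Its weight is therefore dominant, which says that
\[
b_1+\dots+b_m\le a_1+\dots+a_{m-1}.
\]
Inequalities of this form define semistandard tableaux. The argument involves no
binomial coefficients and no Weyl group elements, and it carries over to every
$q$ (Proposition \ref{prop:key}).

The framework around this division step is not new. Cancelling leading terms
against products of generators is the method of subalgebra bases \cite{RS}, and
the link between tableaux and leading terms of products of minors is classical
\cite[Chapter 14]{MS}. Passing to the component of greatest weight is standard
highest weight theory. Closest in spirit are two works on the commutative case.
Richman \cite{Ri} proves the fundamental theorem in any characteristic by
reducing to $SL_2$ and its triangular subgroup (see also the account in
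\cite{MY}). Howe and Lee \cite{HL}, working over $\mathbb C$, read tableau
conditions from the leading monomials of highest weight vectors.

\medskip
In what follows, $K$ is any field, $q\in K$ is nonzero, and $m,n,t$ are any
positive integers. We put $A=\Oq(M_{m,t})$ and $B=\Oq(M_{t,n})$. The generators
of $\Oq(M_{m,n})$, $A$, $B$ and $\Oq(M_t)$ are written $X_{ij}$, $Y_{ij}$,
$Z_{ij}$ and $T_{ij}$. The standard basis of $\ZZ^t$ is
$\epsilon_1,\dots,\epsilon_t$, and we set $\alpha_k=\epsilon_k-\epsilon_{k+1}$
and $\mathbf 1=(1,\dots,1)$.

\section{The setup}

The algebra $\Oq(M_{m,n})$ is defined by the relations
\begin{gather*}
X_{ij}X_{il}=qX_{il}X_{ij},\qquad X_{ij}X_{kj}=qX_{kj}X_{ij},\qquad
X_{il}X_{kj}=X_{kj}X_{il},\\
X_{ij}X_{kl}-X_{kl}X_{ij}=(q-q^{-1})X_{il}X_{kj}
\end{gather*}
for $i<k$ and $j<l$. The quantum minor with rows $I=\{i_1<\dots<i_l\}$ and
columns $J=\{j_1<\dots<j_l\}$ is
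\[
[I|J]=\sum_{\tau\in S_l}(-q)^{\ell(\tau)}
X_{i_1j_{\tau(1)}}\cdots X_{i_lj_{\tau(l)}}.
\]
The Hopf algebras $\Oq(GL_t)$ and $\Oq(SL_t)$ are obtained from $\Oq(M_t)$ by
inverting its $t\times t$ minor $\det_q$, and by setting $\det_q=1$, respectively.

\begin{remark}\label{rem:facts}
We use the following basic facts; see \cite[Chapter I.2]{BG}, \cite[\S1]{NYM} and
\cite[Chapters 3 and 4]{PW}. They apply to quantum matrices of every size.

(i) $\Oq(M_{m,n})$ is an iterated skew polynomial ring over $K$, with the
generators adjoined in \emph{reading order}
$X_{11},X_{12},\dots,X_{1n},X_{21},\dots,X_{mn}$. At each step the automorphism
multiplies the earlier generators by nonzero scalars. In particular, the algebra
is a domain and the ordered monomials form a basis.

(ii) The rule $\theta(X_{ij})=\sum_{k=1}^tY_{ik}\otimes Z_{kj}$ defines an algebra
morphism, and
\begin{equation}\label{eq:CB}
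\theta[I|J]=\sum_{L\subseteq\{1,\dots,t\},\ |L|=|I|}[I|L]\otimes[L|J].
\end{equation}
(For square matrices this is \cite[(1.9)]{NYM}. The general case follows by
working in a large square and sending the unwanted generators to zero.)

(iii) Transposition, $X_{ij}\mapsto X_{ji}$, is an algebra isomorphism
$\Oq(M_{m,n})\to\Oq(M_{n,m})$ taking $[I|J]$ to $[J|I]$. Hence it induces an
algebra automorphism of $\Oq(SL_t)$.
\end{remark}

\subsection*{The coactions}
Let $H$ be $\Oq(GL_t)$ or $\Oq(SL_t)$, with antipode $S$. The algebra morphisms
\[
\rho:A\to A\otimes H,\quad Y_{ij}\mapsto\sum_kY_{ik}\otimes T_{kj},\qquad
\lambda:B\to H\otimes B,\quad Z_{ij}\mapsto\sum_kT_{ik}\otimes Z_{kj}
\]
are coactions. Write $\rho(f)=\sum f_0\otimes f_1$ and
$\lambda(g)=\sum g_{-1}\otimes g_0$. The coaction of $H$ on $A\otimes B$ studied
in \cite{GLR} is
\[
\gamma(f\otimes g)=\sum S(f_1)g_{-1}\otimes f_0\otimes g_0,
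\]
and $w\in A\otimes B$ is an \emph{$H$-coinvariant} if $\gamma(w)=1\otimes w$. The
antipode is removed by the usual identification of coinvariants with a cotensor
product.

\begin{lemma}\label{lem:cotensor}
An element $w\in A\otimes B$ is an $H$-coinvariant if and only if
\begin{equation}\label{eq:cot}
(\rho\otimes\id)(w)=(\id\otimes\lambda)(w)\quad\text{in }A\otimes H\otimes B.
\end{equation}
The $H$-coinvariants form a subalgebra containing $\im\theta$, and every
$\Oq(GL_t)$-coinvariant is an $\Oq(SL_t)$-coinvariant.
\end{lemma}

\begin{proof}
The linear map $h\otimes f\otimes g\mapsto\sum f_0\otimes f_1h\otimes g$ is
bijective, with inverse
$f\otimes h\otimes g\mapsto\sum S(f_1)h\otimes f_0\otimes g$. It sends
$1\otimes w$ to the left side of \eqref{eq:cot} and $\gamma(w)$ to the right
side. This proves the equivalence. Both maps in \eqref{eq:cot} are algebra
morphisms, and both send $\theta(X_{ij})$ to
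$\sum_{k,l}Y_{ik}\otimes T_{kl}\otimes Z_{lj}$. Finally, \eqref{eq:cot} passes
from $\Oq(GL_t)$ to its quotient $\Oq(SL_t)$.
\end{proof}

\subsection*{Leading exponents}
For $a\in\NN^{m\times t}$, let $Y^a=\prod Y_{ij}^{a_{ij}}$, in reading order. The
\emph{weight} $\wt(a)\in\ZZ^t$ is the vector of column sums of $a$. Weights give
an algebra grading $A=\bigoplus_\mu A_\mu$. We order them lexicographically, so
that $\mu+\alpha_k>\mu$. Exponents are compared first by weight. Of two exponents
with the same weight, the greater is the one with the greater entry in the
\emph{last} position, in reading order, at which they differ. For $f\ne0$ in $A$,
let $\lead(f)$ be the greatest exponent occurring in $f$.

We carry these notions to $B$ by the transposition $B\cong\Oq(M_{n,t})$. Thus $B$
has a basis $Z^b$, indexed by $b\in\NN^{n\times t}$, and weight spaces $B_\nu$.
For $w\neq0$ in $A\otimes B$, let $\lead(w)$ be the greatest pair $(a,b)$ such
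that $Y^a\otimes Z^b$ occurs in $w$, comparing $a$ first and then $b$. These
orders are well-orders compatible with addition. In $A$, $B$ and $A\otimes B$ we
have
\begin{equation}\label{eq:add}
\lead(fg)=\lead(f)+\lead(g).
\end{equation}
Indeed, it suffices to check this for monomials of $A$. There it follows from
Remark \ref{rem:facts}(i), one generator at a time: in a skew polynomial ring
with variable $x$ and automorphism $\tau$, the top term of $(fx^i)(gx^j)$ is
$f\tau^i(g)x^{i+j}$, and here $\tau$ only rescales monomials.

\subsection*{Tableaux}
By a \emph{tableau} we mean a Young diagram filled with positive integers which
increase weakly along rows and strictly down columns. Let $P$ and $Q$ be tableaux
of the same shape, with entries at most $m$ and $n$ respectively. If their
columns are $I_1,\dots,I_p$ and $J_1,\dots,J_p$, we put
\[
[P|Q]=[I_1|J_1]\cdots[I_p|J_p]\in\Oq(M_{m,n}).
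\]
If $P$ has at most $t$ rows, its \emph{exponent} $E(P)\in\NN^{m\times t}$ is the
matrix whose $(i,k)$ entry counts the occurrences of $i$ in row $k$ of $P$. It
determines $P$, its weight is the shape of $P$, and $E(P)=\sum_jE(I_j)$. We
define $E(Q)\in\NN^{n\times t}$ in the same way.

\begin{lemma}\label{lem:tab}
{\rm (a)} If $|I|=l\le t$, then $[I|1,\dots,l]\in A$ has leading exponent $E(I)$.

{\rm (b)} If $P$ and $Q$ have the same shape, with at most $t$ rows, then
$\lead(\theta[P|Q])=(E(P),E(Q))$.

{\rm (c)} A matrix $a\in\NN^{m\times t}$ is the exponent of a tableau provided
that, for each $k<t$,
\begin{equation}\label{eq:tab}
\sum_{i\le r}a_{i,k+1}\le\sum_{i<r}a_{ik}\qquad(1\le r\le m).
\end{equation}
\end{lemma}

\begin{proof}
(a) The terms in the definition of the minor are ordered monomials of equal
weight, and the greatest is the diagonal one.

(b) In \eqref{eq:CB}, the summand of greatest weight has $L=\{1,\dots,|I|\}$.
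Hence $\lead(\theta[I|J])=(E(I),E(J))$, by (a) and transposition. Now use
\eqref{eq:add}.

(c) Fill row $k$ with $a_{1k}$ ones, then $a_{2k}$ twos, and so on. If the $j$th
entry of row $k+1$ is $r$, then $j\le\sum_{i\le r}a_{i,k+1}\le\sum_{i<r}a_{ik}$.
So row $k$ has a $j$th entry, and that entry is less than $r$.
\end{proof}

\section{Highest weight vectors in $\Oq(M_{m,t})$}

In this section we fix $k$ with $1\le k<t$, and restrict the coaction on $A$ to
columns $k$ and $k+1$.

\begin{remark}\label{rem:sigma}
(i) Let $R$ be the algebra generated by $u^{\pm1}$ and $s$ with $us=qsu$, graded
by $R_j=K[u^{\pm1}]s^j$ for $j\ge0$. Write $U_{ij}$ for the generators of
$\Oq(M_2)$. Inspection of the relations gives algebra morphisms
$\beta_k:\Oq(M_t)\to\Oq(M_2)$ and $\pi:\Oq(M_2)\to R$ such that
\[
\begin{pmatrix}T_{kk}&T_{k,k+1}\\T_{k+1,k}&T_{k+1,k+1}\end{pmatrix}
\overset{\beta_k}\longmapsto
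\begin{pmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{pmatrix}
\overset{\pi}\longmapsto
\begin{pmatrix}u&s\\0&u^{-1}\end{pmatrix},
\]
and $\beta_k(T_{ij})=\delta_{ij}$ for the other generators. Since
$\pi\beta_k(\det_q)=1$, the map $\pi\beta_k$ factors through $\Oq(SL_t)$.

(ii) The formula for $\rho$ takes values in $A\otimes\Oq(M_t)$. Applying
$\beta_k$, respectively $\pi\beta_k$, to the second factor gives algebra
morphisms $\rho_k:A\to A\otimes\Oq(M_2)$ and $\sigma_k:A\to A\otimes R$. They
send $Y_{ij}$ to $Y_{ij}\otimes1$ for $j\ne k,k+1$, while
\begin{align*}
\rho_k(Y_{ik})&=Y_{ik}\otimes U_{11}+Y_{i,k+1}\otimes U_{21},&
\sigma_k(Y_{ik})&=Y_{ik}\otimes u,\\
\rho_k(Y_{i,k+1})&=Y_{ik}\otimes U_{12}+Y_{i,k+1}\otimes U_{22},&
\sigma_k(Y_{i,k+1})&=Y_{ik}\otimes s+Y_{i,k+1}\otimes u^{-1}.
\end{align*}
Each factor $s$ comes with a change of weight by $\alpha_k$, so that
\begin{equation}\label{eq:raise}
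\sigma_k(A_\mu)\subseteq\bigoplus_{j\ge0}A_{\mu+j\alpha_k}\otimes R_j.
\end{equation}
\end{remark}

We call $f\in A$ \emph{$k$-highest} if $\sigma_k(f)\in A\otimes R_0$, that is, if
$\sigma_k(f)$ does not involve $s$.

\begin{lemma}\label{lem:factor}
If $fg$ is nonzero and $k$-highest, then $f$ and $g$ are $k$-highest.
\end{lemma}

\begin{proof}
The map $\sigma_k$ is injective, since setting $u=1$ and $s=0$ gives a left
inverse. The algebra $A\otimes R$ is a skew polynomial ring in $s$ over the
domain $A[u^{\pm1}]$. Hence the degrees in $s$ of $\sigma_k(f)$ and $\sigma_k(g)$
add up to that of $\sigma_k(fg)$, which is zero.
\end{proof}

The next lemma is the familiar fact that highest weights are dominant. It too
follows from divisibility.

\begin{lemma}\label{lem:dom}
If $h\in A_\mu$ is nonzero and $k$-highest, then $\mu_{k+1}\le\mu_k$.
\end{lemma}

\begin{proof}
Choose a linear form $\phi$ on $A$ which has $\phi(h)=1$ and vanishes on the
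other weight spaces, and put $p=(\phi\otimes\id)\rho_k(h)\in\Oq(M_2)$. The counit
sends $p$ to $\phi(h)$, so $p\ne0$. Let $\sigma$ be the map $\sigma_1$ for the
algebra $\Oq(M_2)$. The algebra morphisms $(\id\otimes\sigma)\rho_k$ and
$(\rho_k\otimes\id)\sigma_k$ agree on generators, and so are equal. Therefore $p$
is $1$-highest.

In each term of $\rho_k(h)$, the degree in the second column of $(U_{ij})$ is
$\mu_{k+1}$, and the degree in the first row of $(U_{ij})$ equals the degree in
column $k$ of $(Y_{ij})$. Thus every ordered monomial $U^e$ occurring in $p$
satisfies
\[
e_{12}+e_{22}=\mu_{k+1},\qquad e_{11}+e_{12}=\mu_k.
\]
If $\mu_{k+1}>\mu_k$, then $e_{22}>0$ in all of them, and so $p=p'U_{22}$ for
some $p'$. By Lemma \ref{lem:factor}, $U_{22}$ is then $1$-highest. This is
false, because $\sigma(U_{22})=U_{21}\otimes s+U_{22}\otimes u^{-1}$.
\end{proof}

\begin{proposition}\label{prop:key}
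If $f\in A_\mu$ is nonzero and $k$-highest, then $a=\lead(f)$ satisfies
\eqref{eq:tab}.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ (where $A=K$) being empty. Let
$A'=\Oq(M_{m-1,t})\subseteq A$ and $y^e=Y_{m1}^{e_1}\cdots Y_{mt}^{e_t}$, and
write $f=\sum_{e\in\NN^t}g_ey^e$ with $g_e\in A'_{\mu-e}$. Let $c$ be the last
row of $a$. By the definition of the order, $\lead(g_c)$ consists of the first
$m-1$ rows of $a$, and no $e$ of the form $c-j\alpha_k$ with $j>0$ occurs in $f$.

The generators in row $m$ commute up to powers of $q$, so
\[
\sigma_k(y^e)\in y^e\otimes u^{e_k-e_{k+1}}
+\sum_{j=1}^{e_{k+1}}y^{e+j\alpha_k}\otimes R.
\]
Also $\sigma_k(A')\subseteq A'\otimes R$. Thus $\sigma_k$ does not mix the
summands $A'y^e$ for which $e$ lies in different cosets of $\ZZ\alpha_k$. It
follows that
\[
f^*=\sum_{j=0}^{c_{k+1}}g_{c+j\alpha_k}\,y^{c+j\alpha_k},
\]
the part of $f$ belonging to the coset of $c$, is nonzero and $k$-highest.

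The coefficient of $y^c$ in $\sigma_k(f^*)$ is
$\sigma_k(g_c)(1\otimes u^{c_k-c_{k+1}})$. Hence $g_c$ is $k$-highest, and the
induction hypothesis gives \eqref{eq:tab} for $r<m$.

Each $y^{c+j\alpha_k}$ contains $Y_{mk}$ to the power $c_k+j\ge c_k$. Hence
\[
f^*=h\,Y_{mk}^{c_k}\qquad\text{with }0\ne h\in A_{\mu-c_k\epsilon_k}.
\]
By Lemma \ref{lem:factor}, $h$ is $k$-highest, and Lemma \ref{lem:dom} gives
$\mu_{k+1}\le\mu_k-c_k$. This is \eqref{eq:tab} for $r=m$.
\end{proof}

\section{The First Fundamental Theorem for $\Oq(GL_t)$}

For $d\in\ZZ$, put $W_d=\bigoplus_\nu A_{\nu+d\mathbf 1}\otimes B_\nu$. Only
$W_0$ is needed for $GL_t$; the other $W_d$ will be used in Section 4.

\begin{remark}\label{rem:torus}
Send $T_{ij}$ to $\delta_{ij}z^{\epsilon_i}$ in the group algebra of $\ZZ^t$ if
$H=\Oq(GL_t)$, or of $\ZZ^t/\ZZ\mathbf 1$ if $H=\Oq(SL_t)$. On
$A_\mu\otimes B_\nu$, the two sides of \eqref{eq:cot} then insert $z^\mu$ and
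$z^\nu$, respectively, as the middle factor. Hence the $\Oq(GL_t)$-coinvariants
lie in $W_0$, and the $\Oq(SL_t)$-coinvariants lie in $\bigoplus_dW_d$.
\end{remark}

\begin{proposition}\label{prop:lead}
If $w\in W_d$ is a nonzero $\Oq(SL_t)$-coinvariant, then $\lead(w)=(E(P),E(Q))$
for some tableaux $P$ and $Q$, of shapes $\nu+d\mathbf 1$ and $\nu$ for some
$\nu\in\NN^t$.
\end{proposition}

\begin{proof}
Let $\lead(w)=(a,b)$, and put $\mu=\wt(a)$ and $\nu=\wt(b)$. Then $\mu$ is the
greatest weight occurring in the first factor of $w$. Since $w\in W_d$, we have
$\mu=\nu+d\mathbf 1$, and $\nu$ is the greatest weight occurring in the second
factor. For the same reason, the components of $w$ in $A_\mu\otimes B$ and in
$A\otimes B_\nu$ are the same element $w_0$.

Fix $k<t$, and apply $\pi\beta_k$ to the middle factor of \eqref{eq:cot}. The
left side becomes $(\sigma_k\otimes\id)(w)$. On the right side the first factor
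is untouched, so it involves no weight greater than $\mu$. Thus, for $j>0$, the
component of $(\sigma_k\otimes\id)(w)$ in
$A_{\mu+j\alpha_k}\otimes R_j\otimes B$ is zero. By \eqref{eq:raise}, this
component is the part of $(\sigma_k\otimes\id)(w_0)$ of degree $j$ in $s$.
Consequently, when $w_0$ is expanded in a basis of $B$, all its coefficients in
$A_\mu$ are $k$-highest. The coefficient of $Z^b$ has leading exponent $a$. As
$k$ was arbitrary, Proposition \ref{prop:key} and Lemma \ref{lem:tab}(c) show
that $a=E(P)$ for a tableau $P$.

Transposing each tensor factor and reversing the order of the factors
interchanges $\rho$ and $\lambda$. It therefore preserves \eqref{eq:cot}, with
$m$ and $n$ exchanged. Since $\nu$ is the greatest weight in the second factor,
the same argument applies to the coefficient of $Y^a$ in $w_0$. This coefficient
has leading exponent $b$, and so $b=E(Q)$ for a tableau $Q$.
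\end{proof}

\begin{theorem}\label{thm:GL}
For all positive integers $m,n,t$,
\[
\bigl(\Oq(M_{m,t})\otimes\Oq(M_{t,n})\bigr)^{\operatorname{co}\Oq(GL_t)}=\im\theta.
\]
The elements $\theta[P|Q]$, where $P$ and $Q$ have the same shape with at most
$t$ rows, form a basis of this algebra.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cotensor}, $\im\theta$ consists of coinvariants. Let $w$ be any
nonzero coinvariant. Then $w\in W_0$, so by Proposition \ref{prop:lead} and Lemma
\ref{lem:tab}(b), $w$ has the same leading exponent as some $\theta[P|Q]$.
Subtracting a scalar multiple of $\theta[P|Q]$ leaves either zero or a
coinvariant with smaller leading exponent. By induction, $w$ is a linear
combination of the $\theta[P|Q]$. These elements are linearly independent because
their leading exponents are distinct.
\end{proof}

The following consequence is not needed for $SL_t$. It recovers the standard
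basis theorem \cite{HZ,GL1} and the Second Fundamental Theorem \cite{GL1}.

\begin{corollary}\label{cor:SFT}
The products $[P|Q]$, over all shapes, form a basis of $\Oq(M_{m,n})$. The kernel
of $\theta$ is the ideal $\mathcal I_{t+1}$ generated by the $(t+1)\times(t+1)$
quantum minors.
\end{corollary}

\begin{proof}
First take $t=m$. Every $P$ has at most $m$ rows, and $\theta$ is injective
because $(\varepsilon\otimes\id)\theta=\id$, where $\varepsilon$ is the counit.
So the first claim follows from Theorem \ref{thm:GL}. Now let $t$ be arbitrary.
By \eqref{eq:CB}, $\mathcal I_{t+1}\subseteq\ker\theta$. Expansion along the
first row shows that $\mathcal I_{t+1}$ contains all larger minors, and hence
every $[P|Q]$ with more than $t$ rows. The remaining basis elements have linearly
independent images under $\theta$, which proves the second claim.
\end{proof}

\section{The First Fundamental Theorem for $\Oq(SL_t)$}

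The only change for $SL_t$ is that one of the two tableaux may have extra columns
of length $t$. Let $\mathcal A_1\subseteq A$ and $\mathcal A_2\subseteq B$ be the
unital subalgebras generated by the $t\times t$ quantum minors.

\begin{theorem}\label{thm:SL}
For all positive integers $m,n,t$,
\[
\bigl(\Oq(M_{m,t})\otimes\Oq(M_{t,n})\bigr)^{\operatorname{co}\Oq(SL_t)}
=(\mathcal A_1\otimes\mathcal A_2)\cdot\im\theta.
\]
In particular, the coinvariants form the subalgebra generated by
$\mathcal A_1\otimes\mathcal A_2$ and $\im\theta$.
\end{theorem}

\begin{proof}
Put $L=\{1,\dots,t\}$. Since $\det_q=1$ in $\Oq(SL_t)$, formula \eqref{eq:CB}
gives $\rho[I|L]=[I|L]\otimes1$ and $\lambda[L|J]=1\otimes[L|J]$. The inclusion
$\supseteq$ now follows from Lemma \ref{lem:cotensor}.

Conversely, let $w$ be a nonzero coinvariant. Both sides of \eqref{eq:cot}
preserve the total degrees in $A$ and in $B$, so by Remark \ref{rem:torus} we may
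assume that $w\in W_d$ for some $d$. Take $P$ and $Q$ as in Proposition
\ref{prop:lead}. If $d\ge0$, the first $d$ columns $I_1,\dots,I_d$ of $P$ have
length $t$, and deleting them leaves a tableau $P'$ of the same shape as $Q$. Put
\[
v=\bigl([I_1|L]\cdots[I_d|L]\otimes1\bigr)\,\theta[P'|Q].
\]
If $d<0$, delete instead the first $|d|$ columns $J_1,\dots,J_{|d|}$ of $Q$ to
obtain $Q'$, and put
\[
v=\bigl(1\otimes[L|J_1]\cdots[L|J_{|d|}]\bigr)\,\theta[P|Q'].
\]
In both cases $v$ is a coinvariant which lies in $W_d$ and in
$(\mathcal A_1\otimes\mathcal A_2)\cdot\im\theta$. By Lemma \ref{lem:tab} and
\eqref{eq:add}, $\lead(v)=\lead(w)$. Subtract a scalar multiple of $v$ from $w$
and conclude by induction on the leading exponent.
\end{proof}

\end{document}
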